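\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setlist[description]{labelindent=\parindent,itemsep=.2em}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\Mat}{Mat}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algorithm}[theorem]{Algorithm}
\numberwithin{equation}{section}

\begin{document}
\title{Orbit problems for torus actions by Gaussian elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\"urgisser, Do\u{g}an, Makam, Walter and Wigderson proved that orbit equality, orbit closure intersection and orbit closure containment for torus actions are decidable in polynomial time.
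Their proof draws on geometric invariant theory and on the efficient computation of Smith normal forms.
We give a short proof that needs neither.
The input lies in $\QQ(i)$, a field without nontrivial roots of unity of odd order.
A sublattice of odd index in the lattice of invariant Laurent monomials therefore suffices to separate orbits, and Gaussian elimination finds one if each pivot has as few factors of $2$ as possible.
Intersection reduces to containment, and containment to equality, by elementary limit arguments and linear programming.
\end{abstract}
\maketitle

\section{Introduction}

Here are two questions about a system of monomial equations $t_1^{m_{1j}}\cdots t_d^{m_{dj}}=z_j$, $j=1,\dots,n$, whose exponents are written in binary:
\begin{enumerate}
\item Does it have a solution in nonzero complex numbers?
\item If not, can it still be solved with arbitrarily small error?
\end{enumerate}
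The first asks whether $z$ lies in the orbit of $(1,\dots,1)$ under a torus, and the second whether it lies in the closure of that orbit.
We state the theorem that answers such questions in~\S\ref{sub:main}, compare our proof with earlier work in~\S\ref{sub:earlier}, and outline the paper in~\S\ref{sub:org}.

\subsection{Torus actions and the main theorem}\label{sub:main}
A \emph{weight matrix} $M\in\Mat_{d,n}(\ZZ)$ with columns $m_1,\dots,m_n$ defines an action of $T=(\CC^\times)^d$ on $\CC^n$ by
\[
 t\cdot v=(t^{m_1}v_1,\dots,t^{m_n}v_n),\qquad\text{where } t^{m}=t_1^{m(1)}\cdots t_d^{m(d)}\text{ for }m\in\ZZ^d.
\]
Write $O_v$ for the orbit of $v$ and $\overline{O_v}$ for its Euclidean closure.%
\footnote{As in \cite{BDMWW21}, one may equally take the Zariski closure, which is the same set \cite[I.\S10]{Mum}.}
We prove the following in full.

\begin{theorem}[{\cite[Theorem~1.2]{BDMWW21}}]\label{thm:main}
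Let $M\in\Mat_{d,n}(\ZZ)$ and $v,w\in\QQ(i)^n$ have entries of bit-length at most $b$.
Each of the following can be decided deterministically in time $\poly(d,n,b)$:
\begin{enumerate}
\item whether $O_v=O_w$;
\item whether $\overline{O_v}\cap\overline{O_w}\neq\emptyset$;
\item whether $w\in\overline{O_v}$.
\end{enumerate}
\end{theorem}

Beyond undergraduate algebra and analysis, the proof uses one result: \emph{feasibility over $\RR$ of a system of linear inequalities with rational coefficients is decidable in polynomial time} (Khachiyan; see \cite[Theorem~13.4]{Sch}).
It is needed only for (2) and (3), where it cannot be avoided (\S\ref{sec:end}).

\subsection{Earlier work and the new proof}\label{sub:earlier}
The only previous proof we know is the original one~\cite{BDMWW21}.
The sequel~\cite{BDMWW24} recalls the same algorithm for orbit equality.
Our proof differs from it in three places.

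\emph{No lattice basis is computed.}
The original algorithm compares $v$ and $w$ on a basis of the lattice of invariant Laurent monomials.
It obtains this basis from a Smith normal form with its transformation matrices, and so depends on the theorem of Kannan and Bachem~\cite{KB} that these can be computed without exponential growth of the numbers.
Our main observation is that points over $\QQ(i)$ cannot distinguish this lattice from a sublattice of odd index.
One pass of Gaussian elimination yields such a sublattice, and Cramer's rule bounds all the numbers that occur.

\emph{No theory of algebraic groups is used.}
The original proof invokes Mumford's separation theorem, the dimension theory of orbits, the uniqueness of the closed orbit in an orbit closure, and a strong form of the Hilbert--Mumford criterion~\cite[III.2.2]{Kra}.
We need only two lemmas, proved by extracting roots and by projecting a sequence of logarithms.

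\emph{Intersection is reduced to containment.}
This takes one more limit, and makes the correspondence between orbits and faces of the Newton cone unnecessary.

Much is kept from \cite{BDMWW21}: the use of Laurent monomials on a fixed support, the statements of Lemmas~\ref{lem:orbit} and~\ref{lem:closure} (Corollary~5.2 and Lemma~7.1 there, both classical in substance), the resulting algorithm for containment, and the point $\widetilde v$ of Section~\ref{sec:oci}.
The gcd procedure of \S\ref{sub:product} is the factor refinement of Bach, Driscoll and Shallit~\cite{BDS}, which serves the same purpose in \cite{ESY,BDMWW21}.
Real directions in place of one-parameter subgroups are familiar from toric geometry; see, e.g., \cite{PSV}.
Pivoting on an entry of least valuation is the standard way to eliminate over a valuation ring.
The works closest to our main observation are those of Dufresne and Jeffries~\cite[\S6]{DJ}, who examine the same lattice one prime at a time, and of \c{S}ahin~\cite{Sah}, who counts the points of a lattice ideal over a field in terms of that field's roots of unity.
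We have not seen these ideas applied to Theorem~\ref{thm:main}.

\subsection{Organization of the paper}\label{sub:org}
Section~\ref{sec:orbits} describes orbits and their closures, and Section~\ref{sec:elim} constructs the monomials to be tested.
Sections~\ref{sec:oe}, \ref{sec:occ} and~\ref{sec:oci} prove parts (1), (3) and~(2) of the theorem, each from the one before.
Section~\ref{sec:end} collects some remarks.

\medskip\noindent\textbf{Conventions.}
We put $\supp(v)=\{j\mid v_j\ne0\}$.
For $S\subseteq[n]$, the vector $v|_S$ agrees with $v$ on $S$ and is zero elsewhere, and $M_S$ consists of the columns of $M$ indexed by $S$.
For $c\in\ZZ^S$ and $S\subseteq\supp(v)$, we write $v^c=\prod_{j\in S}v_j^{c_j}$.

\section{Orbits and orbit closures of torus actions}\label{sec:orbits}

For $S\subseteq[n]$, let
\[
 L_S=\{c\in\ZZ^S\mid M_Sc=0\}.
\]
Since $(t\cdot v)^c=t^{M_Sc}\,v^c$, the Laurent monomials with exponent in $L_S$ are invariant.

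\begin{lemma}\label{lem:orbit}
Let $v,w\in\CC^n$. Then $O_v=O_w$ if and only if $v$ and $w$ have the same support $S$ and $v^c=w^c$ for all $c\in L_S$.
\end{lemma}

\begin{proof}
The conditions are clearly necessary.
If they hold, then $M_Sc\mapsto w^c/v^c$ is a well-defined homomorphism from the subgroup $M_S\ZZ^S$ of $\ZZ^d$ to $\CC^\times$.
Extend it to $\ZZ^d$ by adjoining one standard basis vector at a time; this is possible because $\CC^\times$ has roots of all orders.
The extension has the form $m\mapsto t^m$ for some $t\in T$.
Then $t^{m_j}=w_j/v_j$ for all $j\in S$, that is, $t\cdot v=w$.
\end{proof}

For $y\in\RR^d$, put $e^y=(e^{y_1},\dots,e^{y_d})\in T$.
This element multiplies the $j$th coordinate by $e^{\ip{y}{m_j}}$.
Note also that every orbit closure is $T$-stable, since $T$ acts by homeomorphisms.

\begin{lemma}\label{lem:closure}
Let $v,w\in\CC^n$ have supports $A$ and $S$, respectively.
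Then $w\in\overline{O_v}$ if and only if
\begin{enumerate}[label=\textup{(\alph*)}]
\item $S\subseteq A$;
\item some $y\in\RR^d$ satisfies $\ip{y}{m_j}=0$ for $j\in S$ and $\ip{y}{m_j}\ge1$ for $j\in A\setminus S$; and
\item $O_{v|_S}=O_w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given (a) and (b), we have $e^{-sy}\cdot v\to v|_S$ as $s\to+\infty$.
So $\overline{O_v}$ contains the orbit of $v|_S$, and by (c) it contains $w$.

Conversely, let $t_k\cdot v\to w$ with $t_k\in T$. Then (a) is clear.
For $c\in L_S$ we have $w^c=\lim_k(t_k\cdot v)^c=v^c$, so (c) follows from Lemma~\ref{lem:orbit}.
For (b), define $y_k=-\log|t_k|\in\RR^d$ coordinatewise. For $j\in A$, the sequence
\[
 \ip{y_k}{m_j}=\log|v_j|-\log|(t_k\cdot v)_j|
\]
is bounded if $j\in S$ and tends to $+\infty$ otherwise.
Let $u_k$ be the orthogonal projection of $y_k$ onto the span of the $m_j$, $j\in S$.
Its inner products with these spanning vectors are those of $y_k$, so the sequence $(u_k)$ is bounded.
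Hence $y=y_k-u_k$ satisfies (b) for large $k$.
\end{proof}

\section{Separating Laurent monomials by elimination}\label{sec:elim}

We now replace the infinitely many conditions of Lemma~\ref{lem:orbit} by at most $n$.
The \emph{$2$-adic valuation} of a nonzero rational number is the exponent of $2$ in its factorization.
Fractions are kept in lowest terms.

\begin{algorithm}\label{alg:elim} \emph{Gaussian elimination with $2$-adic pivoting:}
\begin{description}
\item[Input] $M\in\Mat_{d,n}(\ZZ)$ and $S\subseteq[n]$.
\item[Step 1] Go through the rows of $M_S$ in order.
If the current row is nonzero, choose as pivot a nonzero entry of it of least $2$-adic valuation.
Divide the row by the pivot, and use it to clear the pivot's column in all other rows.
\item[Step 2] Let $F\subseteq S$ index the columns without a pivot, and let $q$ be the least common denominator of the final matrix.
For each $k\in F$, return the unique solution $c^{(k)}$ of $M_Sc=0$ with $c_k=q$ and $c_l=0$ for $l\in F\setminus\{k\}$.
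\end{description}
\end{algorithm}

\begin{lemma}\label{lem:elim}
Algorithm~\ref{alg:elim} runs in time $\poly(d,n,b)$. The integer $q$ is odd, each $c^{(k)}$ lies in $L_S$, and
\begin{equation}\label{eq:span}
 qc=\sum_{k\in F}c_k\,c^{(k)}\qquad\text{for all }c\in L_S.
\end{equation}
\end{lemma}

\begin{proof}
By the choice of pivot, the current row has only odd denominators after the division.
An earlier row is modified by subtracting one of its own entries times the current row.
By induction, all rows treated so far have only odd denominators. Thus $q$ is odd.

The final matrix expresses each pivot coordinate of a solution as a combination of its coordinates in $F$, with coefficients in $q^{-1}\ZZ$.
Hence the $c^{(k)}$ are integral.
The two sides of \eqref{eq:span} are solutions that agree on $F$, so they are equal.

The size bound is the usual one for Gaussian elimination \cite[\S3.3]{Sch}.
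If the pivots so far occupy rows $I$ and columns $B$, then the rows in $I$ form $M_{I,B}^{-1}M_{I,S}$, and any other row $l$ equals $M_{l,S}-M_{l,B}M_{I,B}^{-1}M_{I,S}$.
By Cramer's rule, every nonzero entry is, up to sign, a minor of $M$ divided by $\det M_{I,B}$.
So all entries, and also $q$, have polynomial bit-length.
\end{proof}

\begin{proposition}\label{prop:test}
Let $v,w\in\QQ(i)^n$ both have support $S$.
Then $O_v=O_w$ if and only if $v^{c^{(k)}}=w^{c^{(k)}}$ for all $k\in F$.
\end{proposition}

\begin{proof}
Necessity is clear. For sufficiency, take $c\in L_S$ and put $\zeta=w^c/v^c\in\QQ(i)$.
By \eqref{eq:span}, $\zeta^q=1$.
The roots of unity in $\QQ(i)$ are $\pm1$ and $\pm i$, so also $\zeta^4=1$.
As $q$ is odd, $\zeta=1$. Now apply Lemma~\ref{lem:orbit}.
\end{proof}

\begin{remark}\label{rem:example}
Both the pivot rule and the field matter.
For $M=(2\ 1\ 1)$, pivoting on the $2$ would give the monomials $x_2^2/x_1$ and $x_3^2/x_1$.
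These agree at $(1,1,1)$ and $(1,1,-1)$, although the invariant $x_3/x_2$ does not.
For $M=(3\ 1\ 1)$, the rule allows the $3$ as pivot and gives $x_2^3/x_1$ and $x_3^3/x_1$.
These fail to separate $(1,1,1)$ from $(1,1,e^{2\pi i/3})$, but the latter is not a point over $\QQ(i)$.
\end{remark}

\section{Orbit equality problem}\label{sec:oe}

\begin{algorithm}\label{alg:oe} \emph{Test for $O_v=O_w$:}
\begin{description}
\item[Input] $M\in\Mat_{d,n}(\ZZ)$ and $v,w\in\QQ(i)^n$.
\item[Step 1] If $\supp(v)\ne\supp(w)$, reject. Otherwise run Algorithm~\ref{alg:elim} with $S=\supp(v)$.
\item[Step 2] Accept if and only if $\prod_{j\in S}(w_j/v_j)^{c^{(k)}_j}=1$ for all $k\in F$.
\end{description}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part (1)]
The algorithm is correct by Proposition~\ref{prop:test}.
Step~1 takes polynomial time by Lemma~\ref{lem:elim}, and Step~2 by Lemma~\ref{lem:product} below.
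\end{proof}

\subsection{Testing a product of powers}\label{sub:product}
The products in Step~2 may be too long to write down. The following known procedure \cite{BDS,ESY,BDMWW21} avoids evaluating them.

\begin{lemma}\label{lem:product}
Given $a_1,\dots,a_r\in\QQ(i)^\times$ and $e_1,\dots,e_r\in\ZZ$ in binary, one can decide in polynomial time whether $\prod_j a_j^{e_j}=1$.
\end{lemma}

\begin{proof}
Splitting each $a_j$ into numerator and denominator, we may assume that we have a list of pairs $(a,e)$ with $0\ne a\in\ZZ[i]$.
Greatest common divisors in $\ZZ[i]$ take polynomial time, since each step of Euclid's algorithm at least halves the norm.
As long as the list has two entries $(a,e)$ and $(a',e')$ for which $g=\gcd(a,a')$ is not a unit, replace them by
\[
 (a/g,\,e),\qquad(a'/g,\,e'),\qquad(g,\,e+e').
\]
This preserves $\prod a^e$ and divides the positive integer $P=\prod|a|^2$ by $|g|^2\ge2$.
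So there are at most $\log_2P_0$ rounds, where $P_0$ is the initial value of $P$.
Every base satisfies $|a|^2\le P_0$, and each round adds one entry to the list and at most one bit to the largest exponent.
The procedure therefore takes polynomial time.

At the end the bases are pairwise coprime.
If some nonunit has a nonzero exponent, the product is not $1$, by unique factorization.
Otherwise it is a product of powers of $\pm1$ and $\pm i$, which we evaluate by reducing the exponents modulo $4$.
\end{proof}

\section{Orbit closure containment}\label{sec:occ}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part (3)]
We check the conditions of Lemma~\ref{lem:closure}.
Condition (a) is read off from the input, (b) is a system of at most $2n$ linear inequalities with coefficients from $M$, and (c) is an instance of part~(1) with the same bound $b$.
\end{proof}

\section{Orbit closure intersection}\label{sec:oci}

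Let $A=\supp(v)$, and let $D$ be the set of those $j\in A$ for which the system
\begin{equation}\label{eq:D}
 \ip{y}{m_j}\ge1,\qquad\ip{y}{m_l}\ge0\quad\text{for all }l\in A
\end{equation}
has a solution $y\in\RR^d$. Put $\widetilde v=v|_{A\setminus D}$.

\begin{lemma}\label{lem:oci}
We have $\overline{O_v}\cap\overline{O_w}\ne\emptyset$ if and only if $\widetilde v\in\overline{O_w}$.
\end{lemma}

\begin{proof}
Let $y^*$ be the sum of one solution of \eqref{eq:D} for each $j\in D$.
Then $\ip{y^*}{m_j}\ge1$ for $j\in D$.
For $j\in A\setminus D$ we have $\ip{y^*}{m_j}=0$, since otherwise a positive multiple of $y^*$ would solve \eqref{eq:D}.

Take any $x\in\overline{O_v}$, with support $S$.
Lemma~\ref{lem:closure} gives $A\setminus D\subseteq S\subseteq A$ by (a) and (b), and $v|_S\in O_x$ by (c). Therefore
\[
 \widetilde v=\lim_{s\to+\infty}e^{-sy^*}\cdot(v|_S)\in\overline{O_x}.
\]
The case $x=v$ shows that $\widetilde v\in\overline{O_v}$, which proves ``if''.
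If $x$ also lies in $\overline{O_w}$, then $\widetilde v\in\overline{O_x}\subseteq\overline{O_w}$, which proves ``only if''.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part (2)]
Compute $D$ by testing the at most $n$ systems \eqref{eq:D}, and decide whether $\widetilde v\in\overline{O_w}$ using part~(3).
\end{proof}

\section{Concluding remarks}\label{sec:end}

Every proof of part (2) or (3) must provide a polynomial time algorithm for linear inequalities.
Indeed, for $v=(1,\dots,1)$ and $w=0$, both ask whether some $y$ has $\ip{y}{m_j}>0$ for all $j$.
An arbitrary rational system reduces to this form by the usual perturbation to strict inequalities~\cite{GL}, followed by homogenization.

The proof also covers the other input formats of \cite[Remark~5.6]{BDMWW21}.
An entry $a2^p$, with $a\in\QQ(i)$ and $p\in\ZZ$ in binary, merely contributes an extra power of $2$ in Lemma~\ref{lem:product}.
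If all entries have the form $2^p$ with $p\in\QQ$, then the number $\zeta$ in Proposition~\ref{prop:test} is a positive real, so again $\zeta^q=1$ forces $\zeta=1$; the product test becomes a comparison of exponents.

Finally, \cite{BDMWW21} contains further results that we do not reprove, notably the construction of \emph{generators} for the invariant Laurent polynomials (Theorem~1.3 there).
Our monomials need not generate, as Remark~\ref{rem:example} shows.
The argument above shows that generators are not needed to decide the three orbit problems.

\end{document}
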